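# Completeness for Monadic Least Fixpoint Logic on Trees and Linear Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monadic least fixpoint logic, MLFP, extends first-order logic with least fixpoints of positive operators on sets. Its natural proof system, Park's calculus, says only that each fixpoint is a prefixpoint and lies below every definable prefixpoint. Gheerbrant and ten Cate proved such a calculus complete on finite trees, leaving infinite trees open. We settle that case and prove two further completeness theorems.

First, Park's calculus with three tree axioms is complete on all labelled trees of height at most $\omega$. In particular, Peano's axioms for two successors axiomatize MLFP on the infinite binary tree, where MLFP is as expressive as monadic second-order logic. Second, without additional axioms, the calculus is complete for a vocabulary exactly when that vocabulary consists of constants, unary predicates and at most one unary function. Third, the calculus is complete on all labelled linear orders and, with two further schemes, on the labelled real line.

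**Keywords.** fixpoint logic, axiomatization, completeness, Park induction, Henkin semantics, infinite trees, linear orders

## 1 Introduction

Add to first-order logic one new way of forming predicates. If the set variable $X$ occurs only positively in $\varphi(X,x)$, let $[\mu Xx.\varphi]$ denote the least set $D$ that contains every $a$ satisfying $\varphi(D,a)$. The formula $\varphi$ may contain quantifiers, parameters and other fixpoints. The result is *monadic least fixpoint logic*, MLFP, also written FO(LFP$^1$). For example, the sentence
$$\forall y\,[\mu Xx.\,\forall z(Ezx\to Xz)](y) \tag{wf}$$
says that $E$ is well founded. Reachability, and the winning regions of parity games with a fixed number of priorities, are definable as well. The logic contains the modal $\mu$-calculus and is contained in monadic second-order logic, MSO. On trees it has the same expressive power as MSO [1, 21].

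On arbitrary structures the validities of MLFP are not recursively enumerable. The problem is therefore to axiomatize it on particular classes. There is an obvious candidate, based on Park's induction principle [13].

**Definition 1.1.** The calculus $\mathbf P$ consists of a Hilbert system for first-order logic with equality, with schemes ranging over all MLFP formulas, and the following axioms for each $L=[\mu Xx.\varphi]$ and each formula $\psi$:
$$\forall x\,(\varphi(L,x)\to L(x)), \tag{prefix}$$
$$\forall x\,(\varphi(\psi,x)\to\psi(x))\to\forall x\,(L(x)\to\psi(x)). \tag{least}$$

Gheerbrant and ten Cate [6] proved that a variant of this calculus, with suitable tree axioms, is complete on finite sibling-ordered trees and on finite linear orders. Their argument is an induction from the leaves, and it leaves infinite trees open.

For infinite structures, complete systems are known for neighbouring logics. Doets [4] treated first-order logic on several classes of labelled orders, including the real line. Büchi and Siefkes [2, 18] axiomatized MSO on $\omega$ and on countable ordinals, and Siefkes [19] axiomatized weak MSO on the binary tree. For full MSO on that tree, Das and Riba [3] obtain completeness by adding to comprehension and induction a scheme of positional determinacy for parity games. On the modal side, Walukiewicz [20] proved Kozen's axiomatization [10] of the $\mu$-calculus complete, and Enqvist, Seifan and Venema [5] extended this to graded modalities.

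We show that for MLFP no principle beyond Park's is needed. Our first result, Theorem 3.1, is that

> $\mathbf P$, with three tree axioms, is complete on all labelled trees of height at most $\omega$.

Thus a language that expresses every MSO property of the binary tree is axiomatized by Peano's axioms alone. Theorem 3.3 then determines the scope of the bare calculus:

> $\mathbf P$ is complete for a vocabulary iff it has no symbol of arity at least two and at most one unary function symbol.

Finally, Theorem 3.4 states that

> $\mathbf P$, with the order axioms, is complete on all labelled linear orders, and two further schemes make it complete on the labelled real line.

The last statement has no analogue for MSO, whose theory of the real line is undecidable [7, 17].

As in [6], we start from a Henkin model, in which fixpoints are least only among a family of admissible sets, and look for an intended model of a given sentence. For trees we prove that in every Henkin model each formula is equivalent to a formula of the graded $\mu$-calculus. The induction has only one laborious step, the first-order quantifier. In the fixpoint step we take the formula that defines the fixpoint on *standard* trees. The statement that this formula defines the least prefixpoint is of lower complexity, so it carries over to Henkin models.

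For linear orders we compare least fixpoints directly. An interval depends on its surroundings through one of finitely many boundary conditions, and each of these determines a local least fixpoint. From local fixpoints we assemble definable prefixpoints, to which Park induction applies. This gives composition theorems for infinite sums of Henkin models.

Several ingredients come from earlier work. The tree case uses the completeness theorem of [5] and the expressiveness theorem of [9, 21]. Neither implies our results on its own, since an equivalence between MLFP and the $\mu$-calculus on standard trees need not be provable. A reduction to modal completeness is also used by Tamura [22] for the hybrid $\mu$-calculus, which has no first-order quantifiers. Composition for finite combinations of Henkin structures is due to Gheerbrant and ten Cate; we need a monotone version, which we prove. The final condensation argument is that of Läuchli and Leonard [11] and Doets [4], and our separability scheme is the one in Doets' theorem as formulated by Reynolds [16].

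**Overview of the paper.** Section 2 introduces Henkin structures and the results that we quote. Section 3 gives the axioms and the main theorems. Section 4 proves a criterion for completeness, which is applied to trees in Section 5 and to one unary function in Section 6. Section 7 proves the composition theorems for linear orders, and Section 8 derives a representation theorem from them.

## 2 Preliminaries

### Henkin structures

Vocabularies are finite, and relation symbols have positive arity. Unary predicates are also called *labels*. Formulas are built from first-order atoms and atoms $Xt$ by $\neg$, $\wedge$, $\exists x$ and $[\mu Xx.\varphi](t)$, where $X$ occurs in $\varphi$ only under an even number of negations. "Formula" means MLFP formula unless we say otherwise. A *set formula* has no free individual variables.

**Definition 2.1.** A *frame* is a structure together with a family of subsets, called *admissible*, over which the set variables range. Given values for the other variables, a *prefixpoint* of $\varphi(X,x)$ is an admissible set $D$ containing every $a$ that satisfies $\varphi(D,a)$. We interpret $[\mu Xx.\varphi]$ as the intersection $\mu\varphi$ of all prefixpoints.

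A frame is a *Henkin structure* if every set definable with individual and admissible set parameters is admissible. It is *standard* if all sets are admissible.

By induction, a formula is monotone in the variables that occur only positively and antitone in those that occur only negatively. Hence in a Henkin structure $\mu\varphi$ is itself a prefixpoint, and is the least one.

When convenient we treat labels as free set variables and constants as free individual variables. A formula *holds in* a class of Henkin structures if it is true in every member under every assignment.

The next fact is proved in [6] for the variant of $\mathbf P$ used there.

**Proposition 2.2.** *$\mathbf P$ is sound for Henkin structures. Every consistent set of sentences has a countable Henkin model whose admissible sets are those definable with individual parameters.*

*Proof.* Soundness is immediate. Extend the given set to a maximal consistent set $\Gamma$ with witnesses, using countably many new constants, and form the term model. Declare admissible the sets $D_\psi=\{[t]:\psi(t)\in\Gamma\}$. By induction on $\varphi$, the formula $\varphi$ is true of $[\bar t\,]$ and $D_{\psi_1},\dots,D_{\psi_n}$ iff $\varphi(\bar t,\psi_1,\dots,\psi_n)\in\Gamma$.

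In the step for $L=[\mu Xx.\varphi]$, the inductive hypothesis says that $\varphi$ maps $D_\psi$ to $D_{\varphi(\psi)}$. So (prefix) and (least) say that $D_L$ is the least prefixpoint. The equivalence just proved also shows that definable sets are admissible. ∎

We use the following lemma without further mention.

**Lemma 2.3.** *Let $A$ be a Henkin structure.*

1. *Replacing its relations, functions and constants by definable ones, and keeping the admissible sets, gives a Henkin structure.*
2. *An admissible substructure $D$, with the admissible sets contained in it, is a Henkin structure. Truth in $D$ is expressed in $A$ by relativization, uniformly in $D$.*

*Proof.* For (1), substitute the definitions. For (2), relativize the quantifiers, replace $[\mu Xx.\varphi]$ by $[\mu Xx.\,Dx\wedge\varphi^D]$, and argue by induction. ∎

### Trees and the graded $\mu$-calculus

Read $Exy$ as "$y$ is a child of $x$". A *standard tree* has a single root, every other node has exactly one parent, and every node lies at finite distance from the root. There is no restriction on branching. We write $T_v$ for the subtree at $v$.

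*Graded formulas* are generated by
$$\alpha::=p\mid\neg\alpha\mid\alpha\wedge\alpha\mid\Diamond_n\alpha\mid\mu p.\alpha ,$$
with $p$ positive in the last clause. Here $\Diamond_n\alpha$ says that at least $n$ children satisfy $\alpha$. We put $\Diamond=\Diamond_1$, $\Diamond^*\alpha=\mu p.(\alpha\vee\Diamond p)$ and $\Box^*=\neg\Diamond^*\neg$. Reading proposition letters as set variables, we regard graded formulas as MLFP formulas with one free individual variable.

**Theorem 2.4** (Enqvist, Seifan and Venema [5]). *Every graded formula valid in all Kripke models is derivable from valid fixpoint-free graded formulas and the axioms $\alpha(\mu p.\alpha)\to\mu p.\alpha$. The rules are modus ponens, uniform substitution, monotonicity of the modalities, and the rule from $\alpha(\beta)\to\beta$ to $\mu p.\alpha\to\beta$.*

**Corollary 2.5.** *A graded formula that is true at the root of every labelled standard tree is true at every point of every Henkin structure for $E$, under every assignment.*

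*Proof.* By unravelling, the formula is valid in all Kripke models, so it is derivable. The fixpoint-free axioms are first-order validities. The remaining axioms are true in Henkin structures, and the rules preserve truth at all points under all admissible assignments. ∎

**Theorem 2.6** (Walukiewicz [21]; see also Janin and Lenzi [9]). *For every MSO set formula in the vocabulary $\{E\}$ there is a graded formula, with the same free set variables, which is true at the root of a standard tree exactly when the tree satisfies the MSO formula.*

The *$m$-type* of a labelled standard structure is the set of MSO sentences of quantifier rank at most $m$ that it satisfies. For trees we allow a constant for the root. There are finitely many $m$-types, and each is defined by a sentence. We use two standard composition facts [12, 17].

**Proposition 2.7.**

1. *Suppose that the roots of two standard trees have the same labels, and that the subtrees at their children can be matched bijectively so that matched subtrees have the same $m$-type. Then the two trees have the same $m$-type.*
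2. *For each $m$ there is an $n$ such that the $m$-type of a disjoint union is determined by the numbers, counted up to $n$, of summands of each $m$-type.*

## 3 Soundness and Completeness

We consider the following theories. In each case the vocabulary may contain arbitrary additional labels.

- $\mathsf{Tree}$: exactly one element has no parent; no element has two parents; and (wf).
- $\mathsf{Bin}$: the functions $s_0,s_1$ are injective; their ranges are disjoint and omit the constant $\epsilon$; and every element lies in the least set containing $\epsilon$ and closed under $s_0,s_1$.
- $\mathsf{Lin}$: the relation $<$ is a linear order.
- $\mathsf{Real}$: the relation $<$ is a dense linear order without endpoints, and the following two schemes hold for all formulas with parameters.
  - (sup) Every nonempty definable set that is bounded above has a supremum.
  - (sep) If a definable equivalence relation has convex classes, and there is a class between any two classes, then there is a singleton class between any two classes.

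The real line satisfies (sep). Indeed, the classes between two given ones form a dense, Dedekind complete order, so there are uncountably many of them, and only countably many can contain a rational.

**Theorem 3.1.** *A sentence is true in all labelled standard trees iff it is derivable in $\mathbf P$ from $\mathsf{Tree}$.*

**Corollary 3.2.** *A sentence is true in every labelling of the infinite binary tree iff it is derivable in $\mathbf P$ from $\mathsf{Bin}$.*

**Theorem 3.3.** *If a vocabulary consists of constants, labels and at most one unary function symbol, then $\mathbf P$ derives exactly the sentences true in all its standard structures. For every other vocabulary, the set of these sentences is not arithmetical.*

**Theorem 3.4.**

1. *A sentence is derivable in $\mathbf P$ from $\mathsf{Lin}$ iff it is true in all labelled linear orders, iff it is true in all countable ones.*
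2. *A sentence is derivable in $\mathbf P$ from $\mathsf{Real}$ iff it is true in every labelling of $(\mathbb R,<)$.*

By the deduction theorem these results pass to every subclass defined by a sentence. This covers finite trees, trees without infinite branches and well-orders. It also covers the labellings of $\omega$, of $\mathbb Z$ and, using countability, of $\mathbb Q$.

Soundness follows in each case from Proposition 2.2. For completeness, the same proposition reduces the task to showing that a sentence true in a countable Henkin model of the axioms is true in an intended model. This is done in Theorems 5.3, 6.3 and 8.1. We first deal with the remaining statements.

*Proof of Corollary 3.2.* Let $\varphi$ be true in a Henkin model of $\mathsf{Bin}$. Define $Exy$ as $y=s_0x\vee y=s_1x$, and add a label for the range of $s_0$. This gives a Henkin model of $\mathsf{Tree}$ in which $\epsilon,s_0,s_1$ are first-order definable. Consider the sentence saying that these definitions yield a model of $\mathsf{Bin}$ and $\varphi$. By Theorem 3.1 it is true in some standard tree. Every standard model of $\mathsf{Bin}$ is a labelled infinite binary tree. ∎

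The same proof applies to sibling-ordered trees whose sibling orders have type at most $\omega$. The axioms say that "first child" and "next sibling" are disjoint partial functions, that their union satisfies $\mathsf{Tree}$, and that the root has no next sibling.

*Proof of the second half of Theorem 3.3.* Every other vocabulary has a structure in which membership on the hereditarily finite sets is first-order definable. For a relation symbol of arity at least two this is clear. For a function symbol of arity at least two, let its value be $x$ if its first two arguments satisfy $x\in y$, and $y$ otherwise. For two unary functions, add a point for each pair with $x\in y$, let the functions send it to $x$ and to $y$, and let them fix the original points.

So $(\mathbb N,0,S,+,\times)$ is definable on a subset of such a structure. Let $\theta$ say that the defining formulas yield a model of Robinson arithmetic, every element of which lies in the least set containing $0$ and closed under $S$. An arithmetical sentence is true iff $\theta$ implies its translation in all standard structures. ∎

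Our result also bears on MSO. Let $\mathsf{Bin}_2$ be the monadic second-order theory consisting of full comprehension and $\mathsf{Bin}$, with fixpoints read as their second-order definitions. Das and Riba [3] ask whether comprehension and induction suffice without their determinacy scheme. We obtain a positive answer for a large class of sentences.

**Corollary 3.5.** *$\mathsf{Bin}_2$ proves every sentence $\exists\bar X\,\forall\bar Y\varphi$, with $\varphi$ in MLFP, that is true in the binary tree.*

*Proof.* By Rabin's basis theorem [14, 15], the witnesses $\bar X$ can be taken to be regular sets. By Theorem 2.6, applied with a singleton in place of the free individual variable, these sets have MLFP definitions $\bar\psi$. By Corollary 3.2, $\varphi(\bar\psi,\bar Y)$ holds in all Henkin models of $\mathsf{Bin}$. Every model of $\mathsf{Bin}_2$ is such a model, and comprehension supplies the witnesses in it. ∎

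**Remark 3.6.** We make no claim about the remaining MSO sentences. Our proofs also do not cover monadic transitive closure logic on infinite trees, or trees of height greater than $\omega$.

## 4 A criterion for completeness

Let $\mathcal K$ be a class of Henkin structures, and let $\mathcal K^s$ consist of its standard members. For a set formula $\alpha(\bar Q,\bar Z)$, write $\alpha(\{\bar x\},\bar Z)$ for the result of substituting the singleton $\{x_i\}$ for each $Q_i$. An atom is *unnested* if it has the form $Xx$, $x=y$, $R\bar x$ or $f\bar x=y$.

**Definition 4.1.** A *base* for $\mathcal K$ is a family $\mathcal B$ of set formulas, closed under Boolean connectives and renaming of variables, such that:

- (B1) every member of $\mathcal B$ that holds in $\mathcal K^s$ holds in $\mathcal K$;
- (B2) every MSO set formula is equivalent over $\mathcal K^s$ to a member of $\mathcal B$;
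- (B3) every unnested atom is equivalent over $\mathcal K$ to some $\alpha(\{\bar x\},\bar Z)$ with $\alpha\in\mathcal B$;
- (B4) if $\alpha(Q,\bar Z)\in\mathcal B$, then $\exists x\,\alpha(\{x\},\bar Z)$ is equivalent over $\mathcal K$ to a member of $\mathcal B$.

In (B2)–(B4) no new free variables may be introduced.

None of these conditions asks for closure under fixpoints over $\mathcal K$. That closure turns out to be automatic.

**Theorem 4.2.** *If $\mathcal K$ has a base, then every formula that holds in $\mathcal K^s$ holds in $\mathcal K$.*

*Proof.* Call a formula *reducible* if it is equivalent over $\mathcal K$ to some $\alpha(\{\bar x\},\bar Z)$ with $\alpha\in\mathcal B$. Reducible formulas include the unnested atoms, and they are closed under Boolean connectives and individual quantifiers. Moreover,

$$\text{a reducible formula that holds in }\mathcal K^s\text{ holds in }\mathcal K. \tag{1}$$

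To see this, close the formula universally, apply (B4) to obtain a member of $\mathcal B$, and apply (B1).

It remains to show that every formula is reducible. After unnesting terms, the only case to consider is $L(x)=[\mu Xx.\varphi](x)$, where $\varphi(X,x,\bar y,\bar Z)$ is reducible.

On standard structures $L(x)$ is equivalent to an MSO formula. Replace its free individual variables by singleton sets and apply (B2). We obtain a reducible formula $\rho(x,\bar y,\bar Z)$ that is equivalent to $L(x)$ over $\mathcal K^s$. Now consider
$$\forall x(Xx\leftrightarrow\rho)\to\forall x(\varphi\to Xx),
\qquad
\forall x(\varphi\to Xx)\to\forall x(\rho\to Xx).$$
Both formulas are reducible, and both hold in $\mathcal K^s$. By (1) they hold in $\mathcal K$.

Take a member of $\mathcal K$ and values for $\bar y,\bar Z$. The set $R$ defined by $\rho$ is admissible, so it may be taken as the value of $X$. The first formula then says that $R$ is a prefixpoint of $\varphi$. The second says that $R$ is contained in every prefixpoint. Hence $R=\mu\varphi$, and $L(x)$ is reducible. ∎

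## 5 Trees

A *Henkin tree* is a Henkin model of $\mathsf{Tree}$; we write $r$ for its root. Axiom (wf) says that every admissible set containing $r$ and closed under children is the whole tree. The standard members of this class are the standard trees. We show that the statements "$\alpha$ is true at $r$", for graded $\alpha$, form a base.

Fix a letter $q$. Write $v\models_a\alpha$ if $\alpha$ is true at $v$ when $q$ is interpreted as $\{a\}$. Let
$$\mathrm{Anc}(a)=\{v:v\models_a\Diamond^*q\}.$$
This is the least admissible set containing $a$ and closed under parents.

**Lemma 5.1.** *For every node $a$ of a Henkin tree:*

1. *$r\in\mathrm{Anc}(a)$;*
2. *no child of $a$ lies in $\mathrm{Anc}(a)$;*
3. *no node has two children in $\mathrm{Anc}(a)$.*

*Proof.* The nodes with these three properties form a definable set, so we may use induction. The root has them, since $\mathrm{Anc}(r)=\{r\}$.

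Suppose that $a$ has them and that $b$ is a child of $a$. Then $b\notin\mathrm{Anc}(a)$, and leastness gives $\mathrm{Anc}(b)=\{b\}\cup\mathrm{Anc}(a)$. This proves (1) for $b$.

Let $c$ be a child of $b$. If $c\in\mathrm{Anc}(a)$, then $b\in\mathrm{Anc}(a)$. If $c=b$, then $b=a$ by uniqueness of parents. Both are impossible, which proves (2).

Finally, of two distinct siblings in $\mathrm{Anc}(b)$, one must be $b$, by (3) for $a$. The other is then a child of $a$ in $\mathrm{Anc}(a)$, which is impossible. ∎

Consequently, when $q$ is a singleton, the formula
$$\theta=(q\to\neg\Diamond\Diamond^*q)\wedge\neg\Diamond_2\Diamond^*q$$
is true at every node, and therefore so is $\Box^*\theta$.

**Proposition 5.2.** *For every graded $\alpha(q,\bar p)$ there is a graded $\beta(\bar p)$ such that, in every Henkin tree, $r\models\beta$ iff $r\models_a\alpha$ for some $a$.*

*Proof.* Choose $m$ so that truth of $\alpha$ at the root of a standard tree depends only on its $m$-type. A *marked tree* $(T,a)$ is a standard tree labelled by $\bar p$, with $q$ interpreted as $\{a\}$. Let $s,t$ range over the $m$-types of marked trees, and let $\Theta$ consist of those types for which $\alpha$ is true at the root.

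Theorem 2.6 provides graded formulas with the following meanings at the root of a standard tree $T$.

- $\tau_t(q,\bar p)$: $q$ is a singleton $\{a\}$, and $(T,a)$ has type $t$.
- $\beta_t(\bar p)$: $(T,a)$ has type $t$ for some $a$.
- $\varepsilon_t(\bar p)$: marking the root of $T$ gives type $t$.
- $\chi_{st}(\bar p)$: whenever $w$ is a child of the root, $a\in T_w$, and $(T_w,a)$ has type $s$, the tree $(T,a)$ has type $t$.

With fresh letters $z_t$, put
$$\gamma=\bigwedge_t(\varepsilon_t\to z_t)\wedge\bigwedge_{s,t}(\chi_{st}\wedge\Diamond z_s\to z_t).$$
The following formulas are valid on standard trees:

- (a) $\tau_t\to\beta_t\wedge\Diamond^*q$;
- (b) $q\wedge\theta\wedge\varepsilon_t\to\tau_t$;
- (c) $\neg q\wedge\theta\wedge\Diamond\tau_s\wedge\chi_{st}\to\tau_t$;
- (d) $\Diamond^*q\wedge\Box^*\theta\to(\alpha\leftrightarrow\bigvee_{t\in\Theta}\tau_t)$;
- (e) $\Box^*\gamma\wedge\beta_t\to z_t$.

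Formula (a) is immediate. In (b)–(d) the antecedent forces $q$ to be a singleton, and the conclusion follows from the definitions.

For (e), let $(T,a)$ have type $t$. Let $v_0,\dots,v_n=a$ be the path from the root to $a$, and let $t_i$ be the type of $(T_{v_i},a)$. Then $\varepsilon_{t_n}$ is true at $a$.

We claim that $\chi_{t_{i+1}t_i}$ is true at $v_i$. Suppose that $w$ is a child of $v_i$ and that $(T_w,a')$ has type $t_{i+1}$. The unmarked trees $T_w$ and $T_{v_{i+1}}$ then have the same $m$-type. Match the children of $v_i$ by exchanging $w$ and $v_{i+1}$ and fixing the others. Proposition 2.7(1) shows that $(T_{v_i},a')$ has the same type as $(T_{v_i},a)$. This proves the claim. It follows from $\Box^*\gamma$, by downward induction on $i$, that $z_{t_i}$ is true at $v_i$. So (e) is valid.

By Corollary 2.5, (a)–(e) are true at every node of any Henkin tree. In such a tree, interpret $z_t$ as the admissible set
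$$Z_t=\{v: v\models_a\tau_t\text{ for some }a\}.$$
We check that $\gamma$ is true everywhere. If $v\models\varepsilon_t$, then $v\models_v\tau_t$ by (b). Suppose that $v\models\chi_{st}$ and that $w\models_a\tau_s$ for a child $w$ of $v$. Then $w\in\mathrm{Anc}(a)$ by (a), so $v\ne a$ by Lemma 5.1(2). Hence $v\models_a\tau_t$ by (c).

Thus $\Box^*\gamma$ is true everywhere. By (e) and (a), $\beta_t$ defines exactly $Z_t$. By (d) and Lemma 5.1(1), $r\models_a\alpha$ for some $a$ iff $r\in Z_t$ for some $t\in\Theta$. So we may take $\beta=\bigvee_{t\in\Theta}\beta_t$. ∎

**Theorem 5.3.** *Every sentence true in a Henkin tree is true in a standard tree.*

*Proof.* We apply Theorem 4.2 to the negation of the sentence. Conditions (B1), (B2) and (B4) are Corollary 2.5, Theorem 2.6 and Proposition 5.2.

For (B3), interpret $q_x,q_y$ as $\{x\},\{y\}$. The atoms $Xx$, $x=y$ and $Exy$ are equivalent to the truth at $r$ of
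$$\Diamond^*(q_x\wedge X),\qquad\Diamond^*(q_x\wedge q_y),\qquad\Diamond^*(q_x\wedge\Diamond q_y),$$
respectively. Indeed, the argument of $\Diamond^*$ denotes $\{x\}$ if the atom is true and $\emptyset$ otherwise, and Lemma 5.1(1) applies. ∎

This completes the proof of Theorem 3.1.

## 6 One unary function

We now consider Henkin structures with one unary function $f$. Such a structure may have infinitely many components, with no definable way of choosing a root in each. We therefore treat connected structures first, and then use the criterion a second time.

Let $O(a)$ be the least admissible set containing $a$ and closed under $f$. Then $O(a)=\{a\}\cup O(fa)$. Call $a$ *periodic* if $a\in O(fa)$. Call the structure *connected* if no nonempty proper admissible subset is closed under both images and preimages. Connectedness is expressed by a sentence.

**Lemma 6.1.**

1. *If an admissible set $D$ is closed under preimages and meets $O(a)$, then $a\in D$.*
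2. *If $b,c\in O(a)$, then $b\in O(c)$ or $c\in O(b)$.*
3. *If $b,c\in O(a)$ are distinct and $fb=fc$, then $fb$ is periodic.*
4. *In a connected structure, an admissible set that contains some $O(r)$ and is closed under preimages is the whole structure.*

*Proof.* (1) The complement of $D$ is closed under $f$.

(2) For fixed $b\in O(a)$, the set $\{c: b\in O(c)\text{ or }c\in O(b)\}$ is admissible, contains $a$, and is closed under $f$.

(3) Put $d=fb$. By (2) we may assume $c\in O(b)$, so $c\in O(d)$. If $c=d$, then $fd=d$. Otherwise $c\in O(fd)$, so $d=fc\in O(fd)$.

(4) The set $\{x:O(x)\cap O(r)\ne\emptyset\}$ contains $r$ and is closed under images and preimages, so it is everything. Now apply (1). ∎

**Proposition 6.2.**

1. *Every sentence true in a connected Henkin structure is true in a connected standard structure.*
2. *On connected standard structures, every MSO set formula is equivalent to an MLFP set formula.*

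*Proof.* In a connected Henkin structure, call $r$ *suitable* if $r$ is periodic or there is no periodic point. A suitable point exists. From any suitable $r$ we define a Henkin tree on the same domain, with root $r$ and one additional label $P$.

*Case 1: $r$ is periodic.* Let the parent of $x\ne r$ be $fx$, and put $P=\{fr\}$. An admissible set $D$ containing $r$ and closed under children is closed under preimages. The set $\{x:r\in O(x)\}$ contains $r$ and is closed under $f$, so it contains $O(r)$. By Lemma 6.1(1), $D$ contains $O(r)$, and by (4) it is everything. The function is recovered by
$$fx=y\iff(x\ne r\wedge Eyx)\vee(x=r\wedge Py).$$

*Case 2: there is no periodic point.* Put $P=O(r)$. Then $P=\{r\}\cup f[P]$ and $r\notin f[P]$, and $f$ is injective on $P$ by Lemma 6.1(3). Let the parent of $x\in P\setminus\{r\}$ be its unique preimage in $P$, and let the parent of $x\notin P$ be $fx$.

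Let $D$ be admissible, contain $r$, and be closed under children. Then $D\cap P$ is closed under $f$, so $P\subseteq D$. Hence $D$ is closed under preimages, and is everything by Lemma 6.1(4). The function is recovered by
$$fx=y\iff(Px\wedge Py\wedge Exy)\vee(\neg Px\wedge Eyx).$$

For (1), apply Theorem 5.3 to the sentence saying that the appropriate displayed formula defines a function, and that the resulting structure is connected and satisfies the given sentence.

For (2), translate the MSO formula into the language of the tree, separately for the two cases. Apply Theorem 2.6, and translate the resulting graded formulas back using the MLFP definitions of $E$ and $P$. Finally, quantify existentially over a suitable $r$. ∎

The *component* of $a$ is the least admissible set containing $a$ and closed under images and preimages. The complement of such a closed set is also closed. It follows that the components partition the structure and that each is connected. They are uniformly definable.

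**Theorem 6.3.** *Every sentence true in a Henkin structure with one unary function, constants and labels is true in a standard structure.*

*Proof.* Let $\mathcal B$ consist of the Boolean combinations of statements "at least $n$ components satisfy $\theta(\bar Z)$". Here $n\ge1$, $\theta$ is a set formula, and $\bar Z$ is restricted to the component. We check that $\mathcal B$ is a base.

Given $\alpha\in\mathcal B$, let $n$ be the largest threshold in it. Define the *sort* of a component to be the set of those $\theta$ occurring in $\alpha$ that it satisfies.

(B1) Suppose that $\alpha$ is false in a Henkin structure under some assignment. By Proposition 6.2(1), each sort that occurs is realized by a connected standard structure. Take as many copies of each as there are components of that sort, up to a maximum of $n$. Then $\alpha$ is false in the disjoint union.

(B2) This follows from Propositions 2.7(2) and 6.2(2).

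(B3) The atom $Xx$ says that some component satisfies $\exists z(Q_xz\wedge Xz)$. The atom $fx=y$ says that some component satisfies $\exists z(Q_xz\wedge Q_y(fz))$. Equality is similar.

(B4) Changing $Q$ from $\emptyset$ to $\{a\}$ affects only the component of $a$. Hence the truth of $\alpha(\{a\},\bar Z)$ is determined by two pieces of information:

- the numbers, up to $n+1$, of components of each sort when $Q=\emptyset$;
- the sorts $s$ and $t$ of the component of $a$ when $Q=\emptyset$ and when $Q=\{a\}$.

The first is expressible in $\mathcal B$. So is the statement that a given pair $(s,t)$ arises for some $a$, namely "some component satisfies $s(\emptyset,\bar Z)\wedge\exists x\,t(\{x\},\bar Z)$". Thus $\exists x\,\alpha(\{x\},\bar Z)$ is a finite disjunction of members of $\mathcal B$.

The result follows from Theorem 4.2. ∎

If the vocabulary has no function symbol, expand the structure by the identity function. This completes the proof of Theorem 3.3.

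## 7 Comparing least fixpoints on linear orders

A *chain* is a linearly ordered Henkin structure, possibly empty, with values assigned to finitely many variables. We write $(A,a)$ and $(A,D)$ for extensions of the assignment.

An *interval* is an admissible convex subset. It is again a chain: it inherits the set variables by restriction, and those individual variables whose values lie in it. The notation $A=A_1+\dots+A_n$ means that $A$ is partitioned into consecutive, possibly empty, intervals.

### Positive types

*Positive formulas* are generated by
$$\varphi::=\top\mid\bot\mid x<y\mid x=y\mid Xx\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\exists x\varphi\mid\forall x\varphi\mid\psi[X{:=}\mu\varphi]\mid\psi[X{:=}\nu\varphi].$$
In the last two clauses, $\psi$ and $\varphi(X,x)$ are positive formulas. They say that $\psi$ is true when $X$ denotes, respectively, the least or the greatest admissible fixpoint of $\varphi$. Both abbreviate MLFP formulas. Conversely, by pushing negations inwards, every MLFP sentence becomes a positive one once we add a label for the complement of each label.

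Atoms have *rank* $0$, the connectives take the maximum, and a quantifier adds $1$. The last two constructs have rank $1+\max(\operatorname{rk}\varphi,\operatorname{rk}\psi)$. By induction on $k$, there are only finitely many positive formulas of rank at most $k$ in given free variables, up to equivalence on chains.

From now on, the *$k$-type* $\mathrm{tp}_k(A)$ is the set of positive formulas of rank at most $k$ true in $A$. For chains interpreting the same variables, write $A\sqsubseteq_kB$ if $\mathrm{tp}_k(A)\subseteq\mathrm{tp}_k(B)$, and $A\equiv_kB$ if the types are equal. Having a given $k$-type is expressed by an MLFP formula. If $D\subseteq D'$, then $(A,D)\sqsubseteq_k(A,D')$.

Let $A^c$ result from complementing the values of all set variables. Every positive $\varphi$ has a positive dual of the same rank, which is true in $A$ iff $\varphi$ is false in $A^c$. Hence $A\sqsubseteq_kB$ iff $B^c\sqsubseteq_kA^c$.

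**Lemma 7.1.** *We have $A\sqsubseteq_{k+1}B$ iff $A\sqsubseteq_0B$ and the following conditions hold both for $(A,B)$ and for $(B^c,A^c)$:*

- *($\exists$) for each $a\in A$ there is $b\in B$ with $(A,a)\sqsubseteq_k(B,b)$;*
- *($\mu$) for each positive $\varphi(X,x)$ of rank at most $k$, $(A,\mu\varphi)\sqsubseteq_k(B,\mu\varphi)$.*

*Proof.* The two conditions give preservation of formulas formed with $\exists$ and $\mu$. Applied to $(B^c,A^c)$, they give preservation of the duals. For necessity, use the formulas $\exists x\bigwedge\mathrm{tp}_k(A,a)$ and $(\bigwedge\mathrm{tp}_k(A,\mu\varphi))[X{:=}\mu\varphi]$. ∎

The hypotheses of the three composition results below are invariant under replacing $(A,B)$ by $(B^c,A^c)$. In each inductive step it will therefore suffice to check ($\exists$) and ($\mu$).

### Finite sums and local fixpoints

**Proposition 7.2.** *If $A=A_1+A_2$, $B=B_1+B_2$ and $A_i\sqsubseteq_kB_i$ for $i=1,2$, then $A\sqsubseteq_kB$.*

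The corresponding statement for any finite number of summands follows. We prove the proposition by induction on $k$, together with a lemma on local fixpoints.

Fix a positive $\varphi(X,x)$ of rank at most $k$, and a distribution of the assigned individual variables among three consecutive parts. Let $\lambda,\rho$ be sets of positive formulas of rank at most $k$, which we regard as boundary conditions. Define $\varphi_{\lambda\rho}$ as the disjunction of all formulas $\bigwedge\mathrm{tp}_k(J,D,b)$, where $B=B'+J+B''$ is a chain with that distribution, $D$ is admissible, $b\in J$, and
$$(B,D,b)\models\varphi,\qquad\mathrm{tp}_k(B',D)\subseteq\lambda,\qquad\mathrm{tp}_k(B'',D)\subseteq\rho.$$
Up to equivalence this is a finite disjunction, so it is a positive formula of rank at most $k$.

For an interval $I$, let $I[\lambda,\rho]$ be the least fixpoint of $\varphi_{\lambda\rho}$ computed in $I$. It is monotone in $\lambda$ and $\rho$, and definable uniformly in $I$.

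**Lemma 7.3.** *Assume Proposition 7.2 for rank $k$. Let $A=A'+I+A''$, and let $D$ be admissible.*

1. *If $D$ is a prefixpoint of $\varphi$, $\lambda\subseteq\mathrm{tp}_k(A',D)$ and $\rho\subseteq\mathrm{tp}_k(A'',D)$, then $I[\lambda,\rho]\subseteq D$.*
2. *If $\mathrm{tp}_k(A',D)\subseteq\lambda$, $\mathrm{tp}_k(A'',D)\subseteq\rho$ and $D\cap I\subseteq I[\lambda,\rho]$, then every $a\in I$ with $(A,D,a)\models\varphi$ lies in $I[\lambda,\rho]$.*
3. *If $I\sqsubseteq_{k+1}J$, then $(I,I[\lambda,\rho])\sqsubseteq_k(J,J[\lambda,\rho])$.*
4. *Let $B=B'+J+B''$ with $I\sqsubseteq_{k+1}J$, and let $L=\mu\varphi$ in $B$. Put $\lambda=\mathrm{tp}_k(B',L)$ and $\rho=\mathrm{tp}_k(B'',L)$. If $D\cap I\subseteq I[\lambda,\rho]$, then $(I,D)\sqsubseteq_k(J,L)$.*

*Proof.* (1) Suppose that $(I,D,a)$ satisfies a disjunct of $\varphi_{\lambda\rho}$. Each of the three parts of the chain giving that disjunct is $\sqsubseteq_k$ the corresponding part of $(A,D,a)$. By Proposition 7.2, $(A,D,a)\models\varphi$, so $a\in D$. Thus $D\cap I$ is a prefixpoint of $\varphi_{\lambda\rho}$.

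(2) The chain $(A,D,a)$ itself contributes a disjunct, so $(I,D,a)\models\varphi_{\lambda\rho}$. By monotonicity we may replace $D$ by $I[\lambda,\rho]$, which is a prefixpoint.

(3) Apply condition ($\mu$) to $\varphi_{\lambda\rho}$.

(4) By (1), $J[\lambda,\rho]\subseteq L$. Now use (3) and monotonicity. ∎

Write $o$ for the $k$-type of the empty chain.

*Proof of Proposition 7.2.* Rank $0$ is immediate. Suppose that $A_i\sqsubseteq_{k+1}B_i$ for $i=1,2$. For ($\exists$), match $a\in A_i$ with a point of $B_i$ and apply the inductive hypothesis.

For ($\mu$), let $L=\mu\varphi$ in $B$, and put $\lambda=\mathrm{tp}_k(B_1,L)$ and $\rho=\mathrm{tp}_k(B_2,L)$. Define
$$Y=A_1[o,\rho]\cup A_2[\lambda,o].$$
By Lemma 7.3(4), $(A_i,Y)\sqsubseteq_k(B_i,L)$ for $i=1,2$. By Lemma 7.3(2), $Y$ is then a prefixpoint of $\varphi$. Using the inductive hypothesis,
$$(A,\mu\varphi)\sqsubseteq_k(A,Y)\sqsubseteq_k(B,L).\qquad∎$$

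### Infinite sums

In the next two propositions no individual variables are assigned, so rank $0$ is trivial.

In the first, the given decomposition need not be definable, and a union of local fixpoints along it need not be admissible. We instead intersect local fixpoints over a definable family of intervals. The family comes from the familiar device of merging positions in the monadic theory of order [17].

**Proposition 7.4.** *Let $a_0<a_1<\cdots$ and $b_0<b_1<\cdots$ be cofinal sequences in $A$ and $B$, starting at their least elements. If $[a_i,a_j)\sqsubseteq_k[b_l,b_m)$ whenever $i<j$ and $l<m$, then $A\sqsubseteq_kB$. The mirror image of this statement also holds.*

*Proof.* Assume the result for $k$ and the hypothesis for $k+1$. By Ramsey's theorem and Proposition 7.2, we may remove a first interval from each chain and thin out the sequences. We may thus assume that all $[a_i,a_j)$ have the same $(k+1)$-type $e$, and that all $[b_l,b_m)$ have the same $(k+1)$-type.

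For ($\exists$), take $a\in[a_0,a_i)$ and match it with a point of $[b_0,b_1)$. The inductive hypothesis gives $[a_i,\infty)\sqsubseteq_k[b_1,\infty)$. Now apply Proposition 7.2.

For ($\mu$), let $L=\mu\varphi$ in $B$. Thin out $b_1,b_2,\dots$ so that all $([b_l,b_m),L)$ with $1\le l<m$ have the same $k$-type. By the inductive hypothesis, all $([b_l,\infty),L)$ with $l\ge1$ have the same $k$-type $\rho$. Put $\lambda=\mathrm{tp}_k([b_0,b_1),L)$.

Let $C$ be the definable set of all $c>a_0$ such that
$$\mathrm{tp}_{k+1}[a_0,c)=e\quad\text{and}\quad[c,d)\equiv_{k+1}[a_0,d)\text{ for some }d>c.$$
It contains every $a_i$ with $i\geq1$. If $c\in C$, then $[c,a_j)$ has type $e$ for all large $j$, by Proposition 7.2.

Consider the following triples:

- $([a_0,c),o,\rho)$, for $c\in C$;
- $([c,c'),\lambda,\rho)$, for $c<c'$ in $C$ with $\mathrm{tp}_{k+1}[c,c')=e$.

Let $Y$ be the set of all $a$ that belong to $I[\lambda',\rho]$ for every such triple $(I,\lambda',\rho)$ with $a\in I$. This set is definable, hence admissible. By Lemma 7.3(4), for intervals of the two kinds,
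$$([a_0,c),Y)\sqsubseteq_k([b_0,b_1),L), \tag{2}$$
$$([c,c'),Y)\sqsubseteq_k([b_1,b_2),L). \tag{3}$$

Given $c\in C$, choose $j$ large. Any two terms of $c<a_j<a_{j+1}<\cdots$ then bound an interval of the second kind. So (3) and the inductive hypothesis give
$$([c,\infty),Y)\sqsubseteq_k([b_1,\infty),L). \tag{4}$$

By (2) and (4), the hypotheses of Lemma 7.3(2) hold for $D=Y$ and each of our triples. Hence $Y$ is a prefixpoint of $\varphi$, and $\mu\varphi\subseteq Y$. Finally, (2) and (4) with $c=a_1$ give $(A,Y)\sqsubseteq_k(B,L)$. ∎

Call a partition of a chain into nonempty intervals, its *blocks*, *tame* if the following holds. For each formula $\theta(x)$ with admissible set parameters, the union of the sets defined by $\theta$ in the individual blocks is admissible. Definable partitions are tame, and so is every partition of a standard chain into intervals.

A *$k$-shuffle* is a nonempty chain with a tame partition such that there is no first or last block, and every $k$-type of a block occurs between any two blocks. The part to the left or right of a block is again a $k$-shuffle, with the same block types. A $(k+1)$-shuffle is also a $k$-shuffle.

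**Proposition 7.5.** *Let $A$ and $B$ be $k$-shuffles. Suppose that every block of $A$ is $\sqsubseteq_k$ some block of $B$, and every block of $B$ is $\sqsupseteq_k$ some block of $A$. Then $A\sqsubseteq_kB$.*

*Proof.* Assume the result for $k$ and the hypothesis for $k+1$. For ($\exists$), match a point of a block $I$ with a point of a block $J\sqsupseteq_{k+1}I$. The parts to the left of these blocks are compared by the inductive hypothesis, as are the parts to the right. Now apply Proposition 7.2.

For ($\mu$), let $L=\mu\varphi$ in $B$. For a boundary condition $\lambda$, let $A[\lambda]$ be the union of the sets $I[\lambda,\lambda]$ over all blocks $I$ of $A$. Define $B[\lambda]$ likewise. Both sets are admissible by tameness. By Lemma 7.3(3), $(A,A[\lambda])$ and $(B,B[\lambda])$ are $k$-shuffles satisfying the hypothesis for $k$.

Put $g(\lambda)=\mathrm{tp}_k(B,B[\lambda])$. The inductive hypothesis yields two facts.

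- The parts of $(B,B[\lambda])$ on either side of any block have $k$-type $g(\lambda)$.
- The chain $(A,A[\lambda])$, and its parts on either side of any block, have $k$-types contained in $g(\lambda)$.

The map $g$ is monotone and has finitely many values. So the sequence $\lambda_0=\emptyset$, $\lambda_{n+1}=g(\lambda_n)$ reaches a value $\lambda$ with $g(\lambda)=\lambda$.

We claim that $B[\lambda_n]\subseteq L$ for all $n$. For $n=0$ this is Lemma 7.3(1). If it holds for $n$, then the first fact shows that $\lambda_{n+1}$ is contained in the types of the parts of $(B,L)$ on either side of each block. Lemma 7.3(1) then gives it for $n+1$.

By the second fact and Lemma 7.3(2), $A[\lambda]$ is a prefixpoint of $\varphi$. Therefore
$$(A,\mu\varphi)\sqsubseteq_k(A,A[\lambda])\sqsubseteq_k(B,B[\lambda])\sqsubseteq_k(B,L).\qquad∎$$

## 8 A representation theorem for linear orders

With these composition results, the condensation argument of [4, 11] becomes available for Henkin models of MLFP.

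**Theorem 8.1.** *Let $M$ be a countable labelled chain, and let $k\ge2$.*

1. *There is a countable standard chain $N\equiv_kM$.*
2. *If $M$ satisfies $\mathsf{Real}$ and its admissible sets are definable, there is a standard chain $N\equiv_kM$ whose order is $\mathbb R$.*

*Proof.* We prove both parts together. A *target* is a countable standard chain in part (1). In part (2) it is a standard chain whose order is isomorphic to an interval of $\mathbb R$, possibly empty or a singleton.

Call an interval of $M$ *good* if it is $\equiv_k$ to a target. There are finitely many $k$-types, so goodness is expressed by a formula. Empty intervals and singletons are good. Since $k\ge2$, the relation $\equiv_k$ preserves emptiness, being a singleton, and the existence of each endpoint.

**Claim 1.** *If $I+J$ is an interval and $I,J$ are good, then $I+J$ is good.*

By Proposition 7.2, it suffices that the sum of the two targets be a target. This is clear in part (1), and whenever a summand is empty. In the remaining case, density and (sup) imply that exactly one of the following holds: $I$ has a greatest element, or $J$ has a least element. The same is true of the targets, so their sum is a real interval.

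**Claim 2.** *Let $I$ be an interval with a least element and no greatest element. If $[a,b)$ is good for all $a<b$ in $I$, then $I$ is good. The mirror image also holds.*

By countability and Ramsey's theorem, $I$ has a cofinal sequence $a_0<a_1<\cdots$ such that all $[a_i,a_j)$ have the same $k$-type. Let $N$ be a target of that type. It has a least element, and in part (2) it has no greatest element. So the sum $N\cdot\omega$ of $\omega$ copies of $N$ is a target.

By Proposition 7.2, every nonempty finite sum of copies of $N$ has the same type as $N$. Applying Proposition 7.4 in both directions gives $I\cap[a_0,\infty)\equiv_kN\cdot\omega$. Claim 1 adds the initial part of $I$.

Now define $x\approx y$ if $(u,v)$ is good whenever $\min(x,y)\le u<v\le\max(x,y)$. By Claim 1, endpoints may be added to these intervals, and $\approx$ is an equivalence relation. It is definable and has convex classes.

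Let $K$ be a class and $u\in K$. Then $K\cap[u,\infty)$ is good, directly if $K$ has a greatest element and by Claim 2 otherwise. By symmetry and Claim 1, it follows that $K$, $K\cap(u,\infty)$ and $K\cap(-\infty,u)$ are all good.

It therefore suffices to show that there is at most one class. In part (2), the resulting target has no endpoints, so it is isomorphic to $\mathbb R$.

Suppose that there are several classes. For classes $H<H'$, let $(H,H')$ be the union of the classes strictly between them.

**Claim 3.** *For any classes $K<K'$ there are classes $K\le H<H'\le K'$ such that $(H,H')$ is not good.*

Otherwise, take $x\in K$, $y\in K'$ and $x\le u<v\le y$. Either $(u,v)$ lies inside one class, or it has the form
$$(H\cap(u,\infty))+(H,H')+(H'\cap(-\infty,v)).$$
In both cases it is good. So $x\approx y$, a contradiction.

Since the empty interval is good, Claim 3 shows that there is a class between any two classes. Choose $K<K'$ so that the set $S$ of $k$-types of classes strictly between them is as small as possible. Then, whenever $K\le H<H'\le K'$, the interval $(H,H')$ is a $k$-shuffle whose blocks are classes and whose set of block types is $S$.

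For each $s\in S$ choose a target $N_s$ of type $s$. Colour $\mathbb Q$ by $S$ so that every colour is dense.

In part (1), replace each rational of colour $s$ by $N_s$. The result $N$ is a target and a $k$-shuffle with set of block types $S$.

In part (2), every class in $(K,K')$ contains its supremum. Otherwise the supremum would lie in a later class, and a class between the two would contain a smaller upper bound. Likewise every such class contains its infimum. Hence each $N_s$ is a compact real interval. By (sep), some $N_{s_0}$ is a singleton.

Start from $\mathbb R$, replace each rational of colour $s$ by $N_s$, and replace each irrational by $N_{s_0}$. The resulting chain $N$ is dense, Dedekind complete, separable and without endpoints. So its order is isomorphic to $\mathbb R$. Again $N$ is a target and a $k$-shuffle with set of block types $S$.

In both parts, Proposition 7.5 gives $(H,H')\equiv_kN$ whenever $K\le H<H'\le K'$. This contradicts Claim 3. ∎

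*Proof of Theorem 3.4.* Let $\varphi$ be consistent with $\mathsf{Lin}$, or with $\mathsf{Real}$. Take a countable Henkin model $M$ as in Proposition 2.2. Add labels for the complements of the labels, write $\varphi$ as a positive sentence, and choose $k\ge2$ at least as large as its rank.

Let $N\equiv_kM$ be given by the appropriate part of Theorem 8.1. That two labels are complementary is a Boolean combination of positive sentences of rank $1$, so this remains true in $N$. Hence $\varphi$ is true in $N$, which is an intended model. ∎
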